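\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\core}{\mathcal{C}}
\newcommand{\hull}{\widetilde{\mathcal{C}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\im}{\operatorname{Im}}
\title{Hausdorff dimension near one, convex cores and minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{SAN18}, Sanders proved that a quasi-Fuchsian manifold whose limit set has Hausdorff dimension $\delta$ near $1$ is almost-Fuchsian, with a unique minimal surface and a convex core of small volume $V$, provided that an injectivity radius is bounded below. He left open whether this hypothesis is needed. We show that it is needed for the minimal surface and not for the convex core. In every genus, there are quasi-Fuchsian manifolds with $\delta$ arbitrarily close to $1$ which contain arbitrarily many homotopic stable minimal surfaces. On the other hand, every quasi-Fuchsian manifold satisfies
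\[ c\,(\delta-1)^2\leq V\leq 28\pi\lvert\chi\rvert\,\frac{\sqrt{\delta-1}}{2-\delta}. \]
The first inequality holds, with a universal constant, for all finitely generated Kleinian groups. The exponents are optimal.
\end{abstract}
\maketitle

\section{Introduction}

Given a quasi-Fuchsian group $\Gamma$ isomorphic to the fundamental group of a closed surface $\Sigma$, let $\delta(\Gamma)$ be the Hausdorff dimension of its limit set and $V(\Gamma)$ the volume of the convex core of $\Gamma\backslash\HH$. Bowen's theorem \cite{BOW79} says that $\delta(\Gamma)=1$ only if $\Gamma$ is Fuchsian. Sanders \cite{SAN18} found a proof based on minimal surfaces, and made it quantitative as follows. Fix the genus, and fix a lower bound for the injectivity radius of a stable incompressible minimal surface. If $\delta(\Gamma)$ is close enough to $1$, then this surface has small principal curvatures. Hence $\Gamma$ is almost-Fuchsian, the minimal surface is unique, and $V(\Gamma)$ is small. The threshold comes from a compactness argument, and the remark following the proof in \cite[\S5]{SAN18} leaves open whether small dimension alone forces $\Gamma$ to be almost-Fuchsian. The present paper decides what remains true when nothing is assumed about the injectivity radius.

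We begin in \S\ref{sec: upper} with an estimate which involves no topology at all.

\begin{theorem*}
There is a universal constant $C$ such that every finitely generated, torsion-free Kleinian group satisfies
\[ \delta(\Gamma)\leq 1+C\sqrt{V(\Gamma)}. \]
\end{theorem*}

Equivalently, the bottom of the spectrum of the Laplacian is at least $1-C^2V(\Gamma)$. The square root is forced by the thin part: in \S\ref{sec: cusp} we construct groups with a rank two cusp which show that no higher power of $V(\Gamma)$ is possible.

Next, in \S\ref{sec: lower} we prove the converse estimate. It is an explicit form of Bowen's theorem, valid on all of quasi-Fuchsian space, and its exponent is also optimal.

\begin{theorem*}
Every quasi-Fuchsian group $\Gamma\cong\pi_1(\Sigma)$ satisfies
\[ V(\Gamma)\leq 28\pi\lvert\chi(\Sigma)\rvert\,\frac{\sqrt{\delta(\Gamma)-1}}{2-\delta(\Gamma)}. \]
\end{theorem*}

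\begin{corollary*}
For quasi-Fuchsian groups $\Gamma_n$ of a fixed genus, $\delta(\Gamma_n)\to1$ if and only if $V(\Gamma_n)\to0$.
\end{corollary*}

The other end of the range of $\delta$ has long been understood. By the estimates of Canary \cite{CAN92} and Burger--Canary \cite{BC94}, in a fixed genus $\delta\to2$ if and only if $V\to\infty$; see also \cite{BRO03}. Those estimates carry no information near $\delta=1$. There, one knows the second order behavior of $\delta$ at each Fuchsian point \cite{BT08}, \cite{McM08}, bounds for $\delta$ and $V$ on almost-Fuchsian space \cite{HW13}, and which $3$-manifolds admit hyperbolic structures with $\delta$ arbitrarily close to $1$ \cite{CMT99}. Our second theorem refines Canary's method of test functions, and relies on a sharp inequality of Mazzoli \cite{MAZ23} between volume and bending.

Finally, in \S\ref{sec: minimal} we answer the question left open by Sanders in the negative. Small dimension does not even bound the number of minimal surfaces.

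\begin{theorem*}
Let $\Sigma$ be any closed oriented surface of genus at least two, let $\varepsilon>0$, and let $N\geq2$. There is a quasi-Fuchsian group $\Gamma\cong\pi_1(\Sigma)$ with $\delta(\Gamma)<1+\varepsilon$ and $V(\Gamma)<\varepsilon$ such that the homotopy equivalence $\Sigma\to\Gamma\backslash\HH$ is homotopic to at least $N$ distinct stable minimal immersions. In particular, $\Gamma$ is not almost-Fuchsian.
\end{theorem*}

This contrasts with Seppi's theorem \cite{SEP16} that $\Gamma$ is almost-Fuchsian whenever the quasiconformal constant of its limit set is near $1$. Quasi-Fuchsian manifolds with several minimal surfaces go back to Anderson \cite{AND83}. Huang--Wang \cite{HW19} obtain arbitrarily many by using short, strongly twisted geodesics as barriers, without control on the dimension. Our surfaces all come from a single short geodesic, around which they wrap different numbers of times. The wrapping construction is due to Anderson--Canary \cite{AC96}, building on Kerckhoff--Thurston \cite{KT90}, and was adapted to surface groups by McMullen \cite{McM98}. We use it to produce local minima of area.

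\subsection{Plan of paper}
The results we quote on minimal surfaces, limit sets and convex cores are stated in \S\ref{sec: prelim}. The two inequalities are proved in \S\ref{sec: upper} and \S\ref{sec: lower}. In \S\ref{sec: cusp} we estimate the volume and dimension for an explicit family of cusped manifolds, and in \S\ref{sec: minimal} we find the minimal surfaces in their Dehn fillings. The appendix contains an estimate in the thin part and the construction of a barrier.

\section{Preliminaries}\label{sec: prelim}

Kleinian groups are assumed to be torsion-free and non-elementary, and $\Sigma$ is a closed, connected, oriented surface of genus at least two. We use the upper half-space model $\HH=\{(z,t): z\in\mathbb{C},\ t>0\}$. The letter $C$ stands for a positive constant which may change from line to line. It is universal except in \S\ref{sec: cusp}.

\subsection{Minimal surfaces}
Following Taubes \cite{TAU04}, let $\mathcal{H}$ be the space of isotopy classes of pairs $(g,B)$ on $\Sigma$ which are the first and second fundamental forms of an equivariant minimal immersion $\widetilde{\Sigma}\to\HH$. Its points are called \emph{germs}, and $\Phi(g,B)$ denotes the conjugacy class of the holonomy. If $\rho$ is quasi-Fuchsian, then $\Phi^{-1}(\rho)$ is the set of minimal immersions homotopic to the marking, up to reparametrization. The Gauss equation shows that $g$ has curvature at most $-1$, and hence area at most $2\pi\lvert\chi(\Sigma)\rvert$. A germ is \emph{stable} if the second variation of area is non-negative, and \emph{almost-Fuchsian} if its principal curvatures lie in $(-1,1)$. By Uhlenbeck \cite{UHL83}, an almost-Fuchsian germ is the only point in its fiber of $\Phi$.

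We use the standard existence theorem in the following form.

\begin{theorem}[\cite{SY79}, \cite{SU82}, \cite{MY82}, \cite{GUL77}]\label{thm: exist}
Let $W$ be a compact domain in an oriented Riemannian $3$-manifold, bounded by smooth, strictly mean convex faces which meet at interior angles less than $\pi$. Let $f:\Sigma\to W$ be $\pi_1$-injective. Among the maps $\Sigma\to W$ inducing the same homomorphism as $f$ up to conjugacy, there is one of least area. It is a stable minimal immersion into the interior of $W$.
\end{theorem}

\subsection{Limit sets}
Let $\Lambda$ be the limit set of $\Gamma$, let $\delta=\delta(\Gamma)$ be its Hausdorff dimension, and put $M=\Gamma\backslash\HH$. For $\xi\in\partial_\infty\HH$, let $\beta_\xi$ be the Busemann function which vanishes at a fixed base point and decreases towards $\xi$.

\begin{theorem}[\cite{SUL84}, \cite{SUL87}]\label{thm: sullivan}
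Let $\Gamma$ be geometrically finite. There is a probability measure $\nu$ on $\Lambda$, without atoms, such that
\[ u(x)=\int_\Lambda e^{-\delta\beta_\xi(x)}\,d\nu(\xi) \]
is $\Gamma$-invariant. It satisfies $\Delta u=-\delta(2-\delta)u$. If $\delta\geq1$, then $\delta(2-\delta)$ is the bottom of the spectrum of $-\Delta$ on $M$. If $\delta>1$, then $u\in L^2(M)$.
\end{theorem}

The formula for $u$ gives the Harnack inequality
\begin{equation}\label{eqn: harnack}
\lvert\nabla\log u\rvert\leq\delta\leq2.
\end{equation}
If $\alpha$ is the angle at $y$ between $x$ and $\xi$, and $d=d(x,y)$, then $e^{\beta_\xi(x)-\beta_\xi(y)}=\cosh d-\sinh d\cos\alpha$. Hence
\begin{equation}\label{eqn: obtuse}
e^{-\delta\beta_\xi(x)}\leq e^{-\delta\beta_\xi(y)}\cosh^{-\delta}d(x,y)\qquad\text{if }\alpha\geq\pi/2.
\end{equation}

\subsection{Convex cores}
Let $\hull\subset\HH$ be the convex hull of $\Lambda$, let $\core=\Gamma\backslash\hull$, and put $V=V(\Gamma)=\Vol(\core)$. Let $r:M\to[0,\infty)$ be the distance to $\core$. If $\Gamma$ is finitely generated and $V<\infty$, then $\Gamma$ is geometrically finite and $\{r\leq1\}$ has finite volume \cite{BOW93}. Off $\core$, the function $r$ is locally $C^{1,1}$, and the principal curvatures of its level sets lie between $\tanh r$ and $\coth r$; see \cite{EM87}. Thus, almost everywhere off $\core$,
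\begin{equation}\label{eqn: laplace}
2\tanh r\leq\Delta r\leq2\coth r.
\end{equation}

Suppose now that $M$ is convex-cocompact and of infinite volume, with conformal boundary $\partial M$. Let $a=2\pi\lvert\chi(\partial M)\rvert$ be the area of $\partial\core$, and let $L$ be the total length of its bending measured lamination. The level set of $r$ at height $r>0$ has area
\begin{equation}\label{eqn: area}
A(r)=a\cosh^2r+L\sinh r\cosh r.
\end{equation}

\begin{theorem}\label{thm: bending}
If $M$ is convex-cocompact with non-empty incompressible boundary, then
\begin{enumerate}
\item $L\leq3a$ \textup{(Bridgeman--Brock--Bromberg \cite{BBB19});}
\item $L\leq2V$ \textup{(Mazzoli \cite{MAZ23}).}
\end{enumerate}
\end{theorem}

Mazzoli's theorem states that $V-L/2$ and $V$ have the same infimum over the deformation space of $M$. In particular, $V-L/2$ is non-negative.

\section{From volume to dimension}\label{sec: upper}

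In this section we prove the universal upper bound for the dimension.

\begin{theorem}\label{thm: upper}
Every finitely generated Kleinian group satisfies $\delta\leq1+C\sqrt{V}$.
\end{theorem}

We may assume that $\delta>1$ and $V<\infty$, so that $\Gamma$ is geometrically finite. Let $u$ be the eigenfunction of Theorem \ref{thm: sullivan}, and put
\[ I=\int_{\{r\leq1\}}u. \]
This is finite, since $u\in L^2(M)$. We will estimate the integral of $u$ over $\core$ from both sides in terms of $I$.

\begin{lemma}\label{lem: green}
We have $(\delta-1)I\leq6\int_\core u$.
\end{lemma}

\begin{proof}
Let $\lambda=\delta(2-\delta)$ and $w=\cosh^{-\delta}r$. The vector field $\sinh r\,\nabla r$, extended by zero on $\core$, is locally Lipschitz, so $w$ is locally $C^{1,1}$ on $M$. Almost everywhere on $\core$ we have $\Delta w+\lambda w=\lambda$. Off $\core$, the lower bound in \eqref{eqn: laplace} gives
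\begin{align*}
\Delta w+\lambda w&\leq\left(\delta^2\tanh^2r-\delta\cosh^{-2}r-2\delta\tanh^2r+\lambda\right)w\\
&=-\delta(\delta-1)\cosh^{-\delta-2}r.
\end{align*}
By \eqref{eqn: laplace}, the functions $w$, $\lvert\nabla w\rvert$ and $\Delta w$ are $O(e^{-\delta r})$, and the volume of $\{r\leq R\}$ is $O(e^{2R})$. So all three lie in $L^2(M)$, as do $u$, $\lvert\nabla u\rvert$ and $\Delta u$. Since $M$ is complete we may integrate by parts, and $\int_Mu(\Delta w+\lambda w)=0$. Therefore
\[ (\delta-1)\int_{M\setminus\core}u\cosh^{-\delta-2}r\leq(2-\delta)\int_\core u. \]
Add $(\delta-1)\int_\core u$ to both sides, and use $\cosh^4(1)<6$.
\end{proof}

Fix $\mu\in(0,1)$ such that $3\mu$ is a Margulis constant for $\HH$. The \emph{thin part} of $M$ is the set of points lying on an essential loop of length less than $\mu$. If $x\in\core$ is not in the thin part, then the ball of radius $\mu/2$ about $x$ is embedded and contained in $\{r\leq1\}$. So \eqref{eqn: harnack} gives
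\begin{equation}\label{eqn: thick}
u(x)\leq C\int_{B(x,\mu/2)}u\leq CI.
\end{equation}
There is no such pointwise bound in the thin part, and indeed $u$ is unbounded in a rank two cusp when $\delta<2$. The main step of the proof is that, on average over the convex core, only a factor $(\delta-1)^{-1}$ is lost.

\begin{proposition}\label{prop: thin}
For every component $T$ of the thin part,
\[ \int_{T\cap\core}u\leq\frac{CI}{\delta-1}\Vol(T\cap\core). \]
\end{proposition}

The proof is given in \S\ref{app: thin}.

\begin{proof}[Proof of Theorem \ref{thm: upper}]
Sum Proposition \ref{prop: thin} over all components, and use \eqref{eqn: thick} on the rest of $\core$. Since $\delta-1\leq1$, Lemma \ref{lem: green} gives
\[ (\delta-1)I\leq6\int_\core u\leq\frac{CIV}{\delta-1}. \]
Hence $(\delta-1)^2\leq CV$.
\end{proof}

\section{From dimension to volume}\label{sec: lower}

The converse estimate holds whenever the boundary is incompressible. For a quasi-Fuchsian manifold $\chi(\partial M)=2\chi(\Sigma)$, which gives the form stated in the introduction.

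\begin{theorem}\label{thm: lower}
If $M$ is convex-cocompact with non-empty incompressible boundary, then
\[ V\leq14\pi\lvert\chi(\partial M)\rvert\,\frac{\sqrt{\delta-1}}{2-\delta}. \]
\end{theorem}

\begin{proof}
The limit set is connected, so $1\leq\delta<2$. Fix $s\in(\delta,2)$, and put $\lambda=s(2-s)$ and $\kappa=\sqrt{s-1}$. It suffices to prove that
\begin{equation}\label{eqn: goal}
(2-s)V\leq7a\kappa,
\end{equation}
and then to let $s$ decrease to $\delta$.

Let $\varphi$ be a polynomial with $\varphi(0)=1$, let $w=\cosh^{-s}r$, and put $\psi=\varphi(\tanh r)\,w$. As $s>1$, both $\psi$ and its gradient are square integrable. By Theorem \ref{thm: sullivan}, $\lambda$ lies below the spectrum, so $\int_M(\lvert\nabla\psi\rvert^2-\lambda\psi^2)\geq0$. Since $\psi=1$ on $\core$, this reads
\[ \lambda V\leq\int_0^\infty(\psi'^2-\lambda\psi^2)A\,dr=\int_0^\infty\Big[\Big(\frac{d\varphi}{dr}\Big)^2w^2A-\varphi^2w\big((Aw')'+\lambda Aw\big)\Big]dr. \]
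There are no boundary terms in the integration by parts, because $w'(0)=0$ and $s>1$. From \eqref{eqn: area} one computes
\[ (Aw')'+\lambda Aw=-\big(s(s-1)a+s^2L\tanh r\big)w. \]
Substituting $x=\tanh r$, we arrive at
\begin{equation}\label{eqn: test}
\lambda V\leq\int_0^1\Big[\varphi'(x)^2(1-x^2)^s(a+Lx)+\varphi(x)^2(1-x^2)^{s-1}\big(s\kappa^2a+s^2Lx\big)\Big]dx.
\end{equation}

Suppose first that $\kappa\geq1/4$. Taking $\varphi=1$ gives $\lambda V\leq s\kappa^2a+sL/2$. By Theorem \ref{thm: bending}(1),
\[ (2-s)V\leq\kappa^2a+\tfrac32a\leq7a\kappa. \]

Suppose now that $\kappa\leq1/4$, and take $\varphi=1-\kappa x$. Using $(1-x^2)^{s-1}\leq1$ in \eqref{eqn: test}, we get
\[ \lambda V\leq\Big(\frac23+s\Big)\kappa^2a+\frac L2\Big[\frac{\kappa^2}{2}+s^2\Big(1-\frac{4\kappa}{3}+\frac{\kappa^2}{2}\Big)\Big]. \]
Here $s^2=1+2\kappa^2+\kappa^4$, and the factor multiplying it lies in $(0,1)$. So the square bracket is positive and at most $1-\frac43\kappa+3\kappa^2+\kappa^4$. By Theorem \ref{thm: bending}(2) we may replace $L/2$ by $V$. Since $\lambda=1-\kappa^4$, the terms of order zero in $\kappa$ cancel, and we are left with
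\[ \kappa\Big(\frac43-3\kappa-2\kappa^3\Big)V\leq\Big(\frac53+\kappa^2\Big)\kappa^2a. \]
The parenthesis on the left exceeds $1/2$, and the one on the right is less than $2$. Thus $V\leq4a\kappa$, and \eqref{eqn: goal} holds in this case too.
\end{proof}

Combining Theorems \ref{thm: upper} and \ref{thm: lower}, we obtain the following extension of Bowen's theorem.

\begin{corollary}
A quasi-Fuchsian group with $\delta=1$ is Fuchsian. For quasi-Fuchsian groups $\Gamma_n$ of a fixed genus, $\delta(\Gamma_n)\to1$ if and only if $V(\Gamma_n)\to0$.
\end{corollary}

\textbf{Remark:} The exponent in Theorem \ref{thm: lower} is optimal in every genus. Bend a Fuchsian group by a small angle $\theta>0$ along a simple closed geodesic of length $\ell$. Then $V\geq L/2\geq\theta\ell/2$. On the other hand $\delta-1=O(\theta^2)$, since $\delta$ is analytic in $\theta$ \cite{RUE82} and has a minimum at $\theta=0$.

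\section{Groups with a rank two cusp}\label{sec: cusp}

In this section we construct the examples which show that Theorem \ref{thm: upper} is sharp. They are also the starting point for \S\ref{sec: minimal}.

Cut $\Sigma$ along an essential separating simple closed curve. Uniformize the two pieces as once-punctured surfaces of finite area, by groups $G_1,G_2<\PSL(2,\mathbb{R})$, normalized so that in each the stabilizer of $\infty$ is generated by $\gamma(z)=z+1$. Then
\[ \pi_1(\Sigma)=G_1*_{\langle\gamma\rangle}G_2. \]
In this section, constants may depend on $G_1$ and $G_2$. Let $P_b(z)=z+ib$, and for $b,h\geq10$ define
\[ \Pi_b=\langle G_1,\ P_bG_2P_b^{-1}\rangle,\qquad\Gamma_h=\langle\Pi_h,\ P_{2h}\rangle. \]

By Shimizu's lemma, the lower left entry $c(A)$ of any $A\in G_j\setminus\langle\gamma\rangle$ satisfies $\lvert c(A)\rvert\geq1$. So the isometric hemispheres of $G_1$ and of $P_bG_2P_b^{-1}$ have radius at most $1$, and they are centered on the lines $\im z=0$ and $\im z=b$. The combination theorems \cite{MAS88} therefore give the following description.
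\begin{enumerate}
\item The natural map $\pi_1(\Sigma)\to\Pi_b$ is an isomorphism. The part of the slab $0\leq\operatorname{Re}z\leq1$ above these hemispheres is a finite-sided fundamental polyhedron for $\Pi_b$. The only cusp is the rank one cusp at $\infty$, and the limit set lies in the closure of the strip $-1\leq\im z\leq b+1$.
\item The group $\Gamma_h$ is the amalgam $\Pi_h*_{\langle\gamma\rangle}\langle\gamma,P_{2h}\rangle$. It has a finite-sided fundamental polyhedron $F$, obtained from that of $\Pi_h$ by imposing $-h/2\leq\im z\leq3h/2$. The only cusp is the rank two cusp at $\infty$.
\end{enumerate}

\begin{theorem}\label{thm: cusp}
For all $h\geq10$,
\[ V(\Gamma_h)\leq C\,\frac{\log h}{h}\qquad\text{and}\qquad\frac{1}{C\sqrt h}\leq\delta(\Gamma_h)-1\leq C\sqrt{\frac{\log h}{h}}. \]
In particular, $\sqrt V$ cannot be replaced in Theorem \ref{thm: upper} by $V^q$ for any $q>1/2$.
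\end{theorem}

\begin{proof}
We first estimate the volume of $F\cap\hull$. By symmetry, it is enough to treat the half of $F$ where $\lvert\im z\rvert\leq h/2$. Write a point of this half as $(x+iv,t)$, and put $y=\sqrt{v^2+t^2}$ and $\sinh d=v/t$. Then $(x+iy,d)$ are Fermi coordinates about the plane over $\mathbb{R}$, the volume element is $y^{-2}\cosh^2d\,dx\,dy\,dd$, and $x+iy$ lies in the Ford domain of $G_1$ in the upper half-plane. In particular $0\leq x\leq1$ and $y\geq1/C$.

The points with $y>3h/4$ have $t>h/2$, so they contribute volume at most $2/h$. Suppose then that $y\leq3h/4$. The part of the Ford domain below height $h-1$ lies in the domain of discontinuity of $\Gamma_h$. Hence the limit points in the upper half-plane lie in the $G_1$-translates of the horodisk $\{\im z\geq h-1\}$. As $x+iy$ is highest in its $G_1$-orbit, the open hyperbolic disk of radius $\ell=\log((h-1)/y)$ about $x+iy$ contains no limit point. The same holds for its mirror image in the lower half-plane. The half-spaces over these two disks miss $\hull$, and they contain the points $(x+iy,d)$ with $\lvert\sinh d\rvert>1/\sinh\ell$. Since $e^\ell\geq6/5$, we conclude that $\lvert\sinh d\rvert\leq Cy/h$ on $\hull$. So this region contributes at most
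\[ C\int_{1/C}^{h}\frac yh\,\frac{dy}{y^2}\leq C\,\frac{\log h}{h}. \]
This proves the volume estimate. The upper bound for $\delta$ follows from Theorem \ref{thm: upper}.

For the lower bound, choose one representative $A$ of each non-trivial double coset in $\langle\gamma\rangle\backslash G_1/\langle\gamma\rangle$, with $A(\infty)$ and $A^{-1}(\infty)$ in $[0,1)$. For $\omega=m+2ihk$, with $m,k\in\mathbb{Z}$ and $k\neq0$, define $\psi_{A,\omega}\in\Gamma_h$ by
\[ \psi_{A,\omega}(z)=A(z+\omega)=A(\infty)-\frac{1}{c(A)^2\,(z+\omega-A^{-1}(\infty))}. \]
These maps send the disk $D=\{\lvert z-1/2\rvert\leq2\}$ into itself, and on $D$ they satisfy $\lvert\psi_{A,\omega}'\rvert\geq\lvert2c(A)\omega\rvert^{-2}$. They freely generate a semigroup, by the normal form in the amalgam and the malnormality of $\langle\gamma\rangle$ in $G_1$.

Now let $\delta=\delta(\Gamma_h)$, which lies in $[1,2)$, and let $s\in(\delta,2]$. The Poincar\'e series of exponent $s$ converges at the ordinary point $1/2+2i\in D$, and the spherical and Euclidean metrics are comparable on $D$. Summing over the semigroup, we find that
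\[ 4^{-s}\sum_A\lvert c(A)\rvert^{-2s}\sum_\omega\lvert\omega\rvert^{-2s}\leq1. \]
The first sum is at least $1/(C(s-1))$. Indeed, up to a ratio of Gamma functions it is the constant term of the Eisenstein series of $G_1$, which has a pole at $s=1$ \cite{IWA02}. Keeping only the terms with $\lvert m\rvert\leq2hk$, the second sum is at least
\[ \frac1C\sum_{k\geq1}(hk)^{1-2s}\geq\frac{h^{1-2s}}{C(s-1)}. \]
Letting $s$ decrease to $\delta$, we obtain $(\delta-1)^2\geq C^{-1}h^{-1}h^{-2(\delta-1)}$. Either $\delta-1\geq h^{-1/2}$, or the last factor is at least $e^{-2}$. In both cases $\delta-1\geq1/(C\sqrt h)$.
\end{proof}

\section{Minimal surfaces in Dehn fillings}\label{sec: minimal}

We can now show that small dimension does not imply almost-Fuchsian.

\begin{theorem}\label{thm: many}
For every $\varepsilon>0$ and $N\geq2$, there is a quasi-Fuchsian representation $\rho$ of $\pi_1(\Sigma)$, with $\delta<1+\varepsilon$ and $V<\varepsilon$, such that $\Phi^{-1}(\rho)$ contains at least $N$ stable germs. No germ in $\Phi^{-1}(\rho)$ is almost-Fuchsian.
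\end{theorem}

Two ingredients are needed. The first is the Dehn filling theorem in infinite volume, together with McMullen's continuity theorem for the dimension.

\begin{theorem}[\cite{BO88}, \cite{COM96}, \cite{McM99}]\label{thm: filling}
Let $\Gamma$ be geometrically finite, with exactly one cusp, of rank two, and let $\gamma,\eta$ be a basis of the cusp group. For all large $n$, there are a convex-cocompact group $\Gamma^{(n)}$ and a surjection $j_n:\Gamma\to\Gamma^{(n)}$ whose kernel is the normal closure of $\eta\gamma^{-n}$. They can be chosen so that $j_n$ converges pointwise to the inclusion and $\Gamma^{(n)}$ converges geometrically to $\Gamma$. If $\delta(\Gamma)\geq1$, then $\delta(\Gamma^{(n)})\to\delta(\Gamma)$.
\end{theorem}

The second is that each group $\Pi_b$ carries a stable minimal surface which survives all small deformations.

\begin{proposition}\label{prop: persist}
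Let $b\geq10$, and let $\sigma:\pi_1(\Sigma)\to\Pi_b$ be the natural isomorphism. There are a neighborhood $U$ of $\sigma$ in $\operatorname{Hom}(\pi_1(\Sigma),\PSL(2,\mathbb{C}))$, a number $D$, and for each $\ell>0$ a finite set $S(\ell)$ of conjugacy classes in $\pi_1(\Sigma)$, with the following property. Every $\rho\in U$ is the holonomy of a stable germ $(g,B)$ such that $g$ has diameter at most $D$, and every closed curve of $g$-length at most $\ell$ represents a class in $S(\ell)$.
\end{proposition}

\begin{proof}
Let $M_b=\Pi_b\backslash\HH$, and choose a map $f$ from $\Sigma$ to the convex core of $M_b$ which induces $\sigma$. In \S\ref{app: barrier} we construct a compact domain $W\subset M_b$ which contains $f(\Sigma)$ and satisfies the hypotheses of Theorem \ref{thm: exist}. Let $\iota:\pi_1(W)\to\pi_1(M_b)=\pi_1(\Sigma)$ be induced by the inclusion.

By the Ehresmann--Thurston principle \cite[Theorem 1.7.1]{CEG87}, for $\rho$ near $\sigma$ there is a hyperbolic metric $G_\rho$ on a neighborhood of $W$ with holonomy $\rho\circ\iota$, and $G_\rho$ converges smoothly to the metric of $M_b$ as $\rho\to\sigma$. Choose $U$ so that, for $\rho\in U$, the two metrics are $2$-bi-Lipschitz on $W$ and the faces of $W$ remain strictly mean convex. Theorem \ref{thm: exist} gives a stable minimal immersion $\Sigma\to(W,G_\rho)$ inducing the same homomorphism as $f$. Its germ $(g,B)$ has holonomy $\rho$.

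A closed curve of $g$-length at most $\ell$ maps to a closed curve in $W$ of length at most $2\ell$ for the metric of $M_b$. Since $W$ is compact, such curves represent only finitely many conjugacy classes of $\pi_1(M_b)$, and only the trivial class if $\ell$ is small. This defines $S(\ell)$, and bounds the systole of $g$ from below. As $g$ is negatively curved and has area at most $2\pi\lvert\chi(\Sigma)\rvert$, its diameter is bounded from above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: many}]
By Theorem \ref{thm: lower}, after decreasing $\varepsilon$ it suffices to arrange that $\delta<1+\varepsilon$. By Theorem \ref{thm: cusp}, we can fix $h$ with $1<\delta(\Gamma_h)<1+\varepsilon$. Apply Theorem \ref{thm: filling} to $\Gamma_h$, with $\eta=P_{2h}$.

For $k\geq0$, let $\sigma_k:\pi_1(\Sigma)\to\Pi_{(2k+1)h}$ be the natural isomorphism. It takes values in $\Gamma_h$: it agrees with $\sigma_0$ on $G_1$, and on $G_2$ it is $\sigma_0$ followed by conjugation by $\eta^k$. The relation $\eta=\gamma^n$ simply eliminates the generator $\eta$ from the amalgam $\Gamma_h$. So $\rho_n=j_n\circ\sigma_0$ is an isomorphism from $\pi_1(\Sigma)$ onto a convex-cocompact group. That is, $\rho_n$ is quasi-Fuchsian. For large $n$, its limit set has dimension less than $1+\varepsilon$.

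Let $\tau$ be the Dehn twist automorphism of $\pi_1(\Sigma)$, which fixes $G_1$ and conjugates $G_2$ by $\gamma$. Since $j_n(\eta)=j_n(\gamma)^n$, for each fixed $k$ we have
\begin{equation}\label{eqn: wrap}
\rho_n\circ\tau^{kn}=j_n\circ\sigma_k\longrightarrow\sigma_k\qquad\text{as }n\to\infty.
\end{equation}
Apply Proposition \ref{prop: persist} to $\sigma_0,\dots,\sigma_{N-1}$. Taking maxima and unions, we may use the same $D$ and $S(\ell)$ for all of them. For large $n$ and $0\leq k<N$, we obtain a stable germ $(g_{n,k},B_{n,k})$ with holonomy $\rho_n\circ\tau^{kn}$. Its push-forward by the Dehn twist $\tau^{kn}$ is a stable germ
\[ X_{n,k}\in\Phi^{-1}(\rho_n). \]

We claim that these $N$ germs are distinct for large $n$. The group $\pi_1(\Sigma)$ is generated by loops of $g_{n,k}$-length at most $2D$, and it has no fixed point on the Bass--Serre tree of $G_1*_{\langle\gamma\rangle}G_2$. By Serre's lemma \cite[I.6.5]{SER80}, one of these generators, or a product of two of them, has no fixed point on the tree. Its conjugacy class $\alpha$ crosses the curve $\gamma$ essentially, and has $g_{n,k}$-length at most $4D$. In particular, $\alpha\in S(4D)$.

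Suppose that $X_{n,k}=X_{n,k'}$ with $k\neq k'$. Then $\tau^{(k-k')n}(\alpha)$ has $g_{n,k'}$-length at most $4D$, so it also lies in $S(4D)$. But for a class $\alpha$ which crosses $\gamma$, the length of $\tau^m(\alpha)$ in a fixed metric tends to infinity as $\lvert m\rvert\to\infty$. Since $S(4D)$ is finite, this is impossible for large $n$, and the claim follows.

The last assertion of the theorem follows from Uhlenbeck's uniqueness theorem.
\end{proof}

We end with some remarks on these examples.

\textbf{Remark:} Sanders proved that the entropy of any germ in $\Phi^{-1}(\rho)$ is at most $\delta$. So all of the germs above have entropy less than $1+\varepsilon$, although each has a principal curvature at least $1$ somewhere. By \cite{SEP16}, the Teichm\"uller distance between the two conformal boundary components is bounded away from zero. Thus the conclusions of the quantitative theorem in \cite{SAN18} about curvature, uniqueness and Teichm\"uller distance all need the bound on the injectivity radius. By Theorem \ref{thm: lower}, the smallness of the volume does not.

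\textbf{Remark:} The surfaces in Theorem \ref{thm: many} are immersed, and we do not claim that they are embedded. We have not determined whether, for $\delta$ near $1$, the number of embedded ones is bounded in terms of the genus. We also do not know whether the logarithms in Theorem \ref{thm: cusp} reflect a possible logarithmic improvement of Theorem \ref{thm: upper}.

\section{Appendix}

\subsection{The eigenfunction in the thin part}\label{app: thin}
Here we prove Proposition \ref{prop: thin}. Let $\widetilde T\subset\HH$ be a component of the preimage of $T$, and let $H<\Gamma$ be its stabilizer. Then $\widetilde T$ is either a tube about the axis of a loxodromic element, or a horoball. The idea is that $u$ can only be large where the orbits of $H$ look two-dimensional, and that this region lies entirely inside the convex core.

\medskip\noindent\emph{Step 1: reduction to a sum over $H$.}
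Let $Y\subset\partial\widetilde T\cap\hull$ be a set of representatives for a maximal $\mu$-separated subset of $H\backslash(\partial\widetilde T\cap\hull)$, where distances are measured in $H\backslash\HH$. The balls of radius $\mu/2$ about these points lie in the component of the $3\mu$-thin part which contains $T$. So they project to disjoint embedded balls in $M$, and as in \eqref{eqn: thick},
\begin{equation}\label{eqn: net}
\sum_{y\in Y}u(y)\leq CI.
\end{equation}

Let $\xi\in\Lambda$ be a point not fixed by $H$. Such points have full $\nu$-measure. Consider the geodesic from $\xi$ which meets the axis orthogonally, or which ends at the center of the horoball. It lies in $\hull$, and it crosses $\partial\widetilde T$ orthogonally at a point $y(\xi)$. Since $\widetilde T$ is convex, the angle at $y(\xi)$ between $\xi$ and any $x\in\widetilde T$ is at least $\pi/2$. Also, $y(\xi)$ is within $\mu$ of $Ay$ for some $y\in Y$ and $A\in H$. Hence \eqref{eqn: obtuse} gives
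\[ e^{-\delta\beta_\xi(x)}\leq C\sum_{y\in Y}\sum_{A\in H}e^{-\delta\beta_\xi(Ay)}\cosh^{-\delta}d(x,Ay). \]
Integrating against $\nu$, and using \eqref{eqn: net} and the invariance of $u$, we get
\begin{equation}\label{eqn: dominate}
u(x)\leq CI\sup_{y\in\partial\widetilde T}\ \sum_{A\in H}\cosh^{-\delta}d(x,Ay)\qquad\text{for }x\in\widetilde T.
\end{equation}

If $T$ is a tube of radius less than $1$, then each of its points is within a bounded distance of $\partial T\cap\core$. In this case $u\leq CI$ on $T$, by \eqref{eqn: harnack} and \eqref{eqn: thick}, and we are done. We exclude this case from now on.

\medskip\noindent\emph{Step 2: the sum over $H$.}
We introduce coordinates $(p,\zeta)$ in which $\widetilde T=\{p<R\}$, and $H$ acts by translating $\zeta$ by a discrete subgroup $\mathcal L\subset\mathbb{C}$.
\begin{itemize}
\item For a tube, let the axis join $0$ to $\infty$. Let $p$ be the distance to the axis, and let $e^\zeta$ be the endpoint of the perpendicular ray from the axis through the given point. Then $\zeta$ is defined modulo $2\pi i$, and $\mathcal L$ is generated by $2\pi i$ and the complex length.
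\item For a horoball, let the center be $\infty$, and let $(p,\zeta)$ be the point $(z,t)=(\zeta,e^{-p})$. Then $\mathcal L=H$.
\end{itemize}
Let $m_1\leq m_2$ be the successive minima of $\mathcal L$, with $m_2=\infty$ if $\mathcal L$ has rank one. Translation by $v$ moves a point of $\partial\widetilde T$ by at most $e^R\lvert v\rvert$, and a non-trivial element of $H$ moves it by at least $\mu$. Therefore
\begin{equation}\label{eqn: minimum}
m_1\geq\mu e^{-R}.
\end{equation}

Let $x=(p,\zeta)\in\widetilde T$, with $p\geq1$ in the case of a tube, and let $y=(R,\zeta+v)$. For a horoball,
\[ \cosh d(x,y)=\cosh(R-p)+\tfrac12e^{R+p}\lvert v\rvert^2. \]
For a tube, we choose $v=v_1+iv_2$ with $\lvert v_2\rvert\leq\pi$, and then
\begin{align*}
\cosh d(x,y)=\cosh(R-p)&+\cosh p\cosh R\,(\cosh v_1-1)\\
&+\sinh p\sinh R\,(1-\cos v_2).
\end{align*}
In both cases,
\[ \cosh d(x,y)\geq C^{-1}e^{R-p}\big(1+e^{2p}\lvert v\rvert^2\big). \]
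As $y$ runs over an orbit of $H$, the vector $v$ takes distinct values in a coset of $\mathcal L$. By \eqref{eqn: minimum}, the number of points of this coset in any square of side $e^{-p}$ is at most
\[ C\Big(1+\frac{e^{-p}}{m_1}\Big)\Big(1+\frac{e^{-p}}{m_2}\Big)\leq Ce^{R-p}\Big(1+\frac{e^{-p}}{m_2}\Big). \]
Tile $\mathbb{C}$ by such squares. Since $\sum_{j\in\mathbb{Z}^2}(1+\lvert j\rvert^2)^{-\delta}\leq C/(\delta-1)$ and $e^{(1-\delta)(R-p)}\leq1$, the estimate \eqref{eqn: dominate} becomes
\begin{equation}\label{eqn: pointwise}
u(x)\leq\frac{CI}{\delta-1}\Big(1+\frac{e^{-p}}{m_2}\Big).
\end{equation}
By \eqref{eqn: harnack}, this also holds at the points of a tube where $p<1$. If $\mathcal L$ has rank one, the proposition follows at once. So assume that $m_2<\infty$.

\medskip\noindent\emph{Step 3: the deep part lies in the convex core.}
Put $p_0=\min\{R,\,-\log m_2-1\}$. We claim that every point $x$ with $p\leq p_0$ lies in $\hull$.

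If not, $x$ lies in a closed half-space whose disk at infinity $E$ is disjoint from $\Lambda$. In particular, $E$ contains no fixed point of $H$. Note that $e^{-p}>2m_2$, and that every disk of radius greater than $m_2$ meets every coset of $\mathcal L$.

For a horoball, $E$ is a Euclidean disk of radius at least $e^{-p}$. But $\Lambda$ contains a coset of $\mathcal L$, which is a contradiction. For a tube, $E=\{\lvert z-z_0\rvert\leq k\lvert z_0\rvert\}$ for some $k<1$. The distance $d$ from the axis to the half-space satisfies $\cosh d=1/k$, and $d\leq p$, so $k\geq e^{-p}$. Hence $E$ contains the exponential of a disk of radius $e^{-p}/2>m_2$. But $\Lambda$ contains the exponential of a coset of $\mathcal L$, which is again a contradiction.

\medskip\noindent\emph{Step 4: integration.}
By \eqref{eqn: minimum} and the definition of $p_0$, we have $1/m_2\leq Ce^{p_0}$. In view of \eqref{eqn: pointwise}, it remains to prove that
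\[ \int_{T\cap\core}e^{p_0-p}\leq C\Vol(T\cap\core). \]
The integrand is at most $1$ where $p\geq p_0$. It is bounded everywhere if $T$ is a tube and $p_0\leq1$. In the remaining cases, let $T_0\subset T$ be the part where $p<p_0$. The area of a level torus of $p$ is a constant multiple of $\sinh p\cosh p$ for a tube, and of $e^{2p}$ for a cusp. Integrating in $p$ gives
\[ \int_{T_0}e^{p_0-p}\leq C\Vol(T_0). \]
By Step 3, $T_0\subset T\cap\core$. This proves Proposition \ref{prop: thin}.\qed

\subsection{A barrier in the rank one cusp}\label{app: barrier}
Finally, we construct the domain used in Proposition \ref{prop: persist}.

\begin{lemma}
Every compact subset of the convex core of $M_b=\Pi_b\backslash\HH$ lies in a compact domain $W\subset M_b$ which satisfies the hypotheses of Theorem \ref{thm: exist}.
\end{lemma}

\begin{proof}
The function $\cosh r$ is strictly convex off the convex core. Smoothing it \cite{GW76}, we obtain a closed neighborhood $K\subset\{r\leq1/20\}$ of the core with smooth, strictly convex boundary. The horoball $\{t>1\}$ projects to an embedded neighborhood of the cusp, and removing $\{t>R\}$ from $K$ leaves a compact set, for every $R>1$.

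Write $v=\im z$. The convex hull lies over the strip $-1\leq v\leq b+1$, so in the cusp the points of $K$ satisfy $\lvert v\rvert\leq b+1+t\sinh(1/20)$. If $R\geq20(b+1)$, it follows that $\lvert v\rvert\leq R/8$ at all points of $K$ with $1<t\leq R$.

Consider the $\gamma$-invariant graph $t=\phi(v)=R-2v^2/R$. With respect to the upward normal, the sum of its hyperbolic principal curvatures is
\[ \frac{1}{\sqrt{1+\phi'^2}}\Big(2+\frac{\phi\,\phi''}{1+\phi'^2}\Big). \]
For $\lvert v\rvert\leq R/8$ we have $\phi\phi''\leq-31/8$ and $\phi'^2\leq1/4$, so this is negative. Thus the region below the graph is strictly mean convex along the part of the graph which lies in $K$ and in the cusp.

Let $W$ be obtained from $K$ by removing the points of the cusp which lie above the graph. As $R$ varies the graphs form a foliation, so by Sard's theorem we may choose $R$ arbitrarily large with the graph transverse to $\partial K$. Then $W$ is compact, and near each corner it is the transverse intersection of two strictly mean convex domains. For large $R$ it contains the given compact set.
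\end{proof}

\begin{thebibliography}{McM08}
\bibitem[AC96]{AC96} J.~W. Anderson and R.~D. Canary, \emph{Algebraic limits of Kleinian groups which rearrange the pages of a book}, Invent. Math. 126 (1996).
\bibitem[And83]{AND83} M.~T. Anderson, \emph{Complete minimal hypersurfaces in hyperbolic $n$-manifolds}, Comment. Math. Helv. 58 (1983).
\bibitem[BBB19]{BBB19} M. Bridgeman, J. Brock and K. Bromberg, \emph{Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume}, Duke Math. J. 168 (2019).
\bibitem[BC94]{BC94} M. Burger and R.~D. Canary, \emph{A lower bound on $\lambda_0$ for geometrically finite hyperbolic $n$-manifolds}, J. Reine Angew. Math. 454 (1994).
\bibitem[BO88]{BO88} F. Bonahon and J.-P. Otal, \emph{Vari\'et\'es hyperboliques \`a g\'eod\'esiques arbitrairement courtes}, Bull. London Math. Soc. 20 (1988).
\bibitem[Bow79]{BOW79} R. Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ. Math. IH\'ES 50 (1979).
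\bibitem[Bow93]{BOW93} B.~H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993).
\bibitem[Bro03]{BRO03} J. Brock, \emph{The Weil--Petersson metric and volumes of $3$-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. 16 (2003).
\bibitem[BT08]{BT08} M. Bridgeman and E. Taylor, \emph{An extension of the Weil--Petersson metric to quasi-Fuchsian space}, Math. Ann. 341 (2008).
\bibitem[Can92]{CAN92} R.~D. Canary, \emph{On the Laplacian and the geometry of hyperbolic $3$-manifolds}, J. Differential Geom. 36 (1992).
\bibitem[CEG87]{CEG87} R.~D. Canary, D.~B.~A. Epstein and P. Green, \emph{Notes on notes of Thurston}, in London Math. Soc. Lecture Note Ser. 111, 1987.
\bibitem[CMT99]{CMT99} R.~D. Canary, Y. Minsky and E. Taylor, \emph{Spectral theory, Hausdorff dimension and the topology of hyperbolic $3$-manifolds}, J. Geom. Anal. 9 (1999).
\bibitem[Com96]{COM96} T. Comar, \emph{Hyperbolic Dehn surgery and convergence of Kleinian groups}, Ph.D. thesis, University of Michigan, 1996.
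\bibitem[EM87]{EM87} D.~B.~A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, in London Math. Soc. Lecture Note Ser. 111, 1987.
\bibitem[Gul77]{GUL77} R. Gulliver, \emph{Branched immersions of surfaces and reduction of topological type II}, Math. Ann. 230 (1977).
\bibitem[GW76]{GW76} R.~E. Greene and H. Wu, \emph{$C^\infty$ convex functions and manifolds of positive curvature}, Acta Math. 137 (1976).
\bibitem[HW13]{HW13} Z. Huang and B. Wang, \emph{On almost-Fuchsian manifolds}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[HW19]{HW19} Z. Huang and B. Wang, \emph{Complex length of short curves and minimal fibrations of hyperbolic three-manifolds fibering over the circle}, Proc. London Math. Soc. 118 (2019).
\bibitem[Iwa02]{IWA02} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.
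\bibitem[KT90]{KT90} S. Kerckhoff and W. Thurston, \emph{Non-continuity of the action of the modular group at Bers' boundary of Teichm\"uller space}, Invent. Math. 100 (1990).
\bibitem[Mas88]{MAS88} B. Maskit, \emph{Kleinian groups}, Springer, 1988.
\bibitem[Maz23]{MAZ23} F. Mazzoli, \emph{The infimum of the dual volume of convex cocompact hyperbolic $3$-manifolds}, Geom. Topol. 27 (2023).
\bibitem[McM98]{McM98} C.~T. McMullen, \emph{Complex earthquakes and Teichm\"uller theory}, J. Amer. Math. Soc. 11 (1998).
\bibitem[McM99]{McM99} C.~T. McMullen, \emph{Hausdorff dimension and conformal dynamics I: Strong convergence of Kleinian groups}, J. Differential Geom. 51 (1999).
\bibitem[McM08]{McM08} C.~T. McMullen, \emph{Thermodynamics, dimension and the Weil--Petersson metric}, Invent. Math. 173 (2008).
\bibitem[MY82]{MY82} W.~H. Meeks and S.-T. Yau, \emph{The existence of embedded minimal surfaces and the problem of uniqueness}, Math. Z. 179 (1982).
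\bibitem[Rue82]{RUE82} D. Ruelle, \emph{Repellers for real analytic maps}, Ergodic Theory Dynam. Systems 2 (1982).
\bibitem[San18]{SAN18} A. Sanders, \emph{Entropy, minimal surfaces and negatively curved manifolds}, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1404.1105.
\bibitem[Sep16]{SEP16} A. Seppi, \emph{Minimal discs in hyperbolic space bounded by a quasicircle at infinity}, Comment. Math. Helv. 91 (2016).
\bibitem[Ser80]{SER80} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem[SU82]{SU82} J. Sacks and K. Uhlenbeck, \emph{Minimal immersions of closed Riemann surfaces}, Trans. Amer. Math. Soc. 271 (1982).
\bibitem[Sul84]{SUL84} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984).
\bibitem[Sul87]{SUL87} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987).
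\bibitem[SY79]{SY79} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979).
\bibitem[Tau04]{TAU04} C.~H. Taubes, \emph{Minimal surfaces in germs of hyperbolic $3$-manifolds}, Geom. Topol. Monogr. 7 (2004).
\bibitem[Uhl83]{UHL83} K. Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic $3$-manifolds}, in Seminar on minimal submanifolds, Ann. of Math. Stud. 103, 1983.
\end{thebibliography}

\end{document}
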